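\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\k{\Bbbk}
\def\m{\mathfrak m}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Tame Hopf algebras beyond the Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic $0$. We prove two necessary conditions for $H$ to be tame. Neither involves the Chevalley property, and both apply in complexity two, where the wildness criterion from support varieties gives no information. First, every $H$-module is relatively projective with respect to any tame non-periodic Hopf subalgebra with finitely generated cohomology. Second, if $H$ itself is non-periodic with finitely generated cohomology, then for large split primes $p$ its $p$-th regular indicator is $p^2$ times a $p$-adic unit. Both follow from a semisimplicity theorem for Ext algebras over tame self-injective algebras. As an application, a non-wild pointed Hopf algebra over a finite group in which every element is conjugate to its inverse has infinitesimal braiding of dimension at most three.
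\end{abstract}
\maketitle

\section{Introduction}

Drozd's theorem \cite{Dro} divides finite-dimensional algebras into those of finite, tame and wild representation type. The Hopf algebras that are not wild have been determined in several families, among them group algebras \cite{BD}, small quantum groups \cite{Cil} and basic Hopf algebras \cite{Liu,HL}.

Yu, Li and Liu \cite{YLL} classified the Hopf algebras of finite corepresentation type whose coradical is a Hopf subalgebra (the dual Chevalley property). Yu and Liu \cite{YL} studied the tame ones. After dualizing, these are results about modules over Hopf algebras with the Chevalley property. There a tensor product of simple modules is semisimple, and the Ext quiver is determined by its arrows at the trivial module.

Much less is known without the Chevalley property. The simple modules are usually unknown, even for pointed Hopf algebras. Passing to the associated graded algebra does not help directly: $u_q(\mathfrak{sl}_2)$ is tame, while $\gr u_q(\mathfrak{sl}_2)$ is wild. The general tool is the complexity criterion \cite{Far,FW,BEPW}, which says that a Hopf algebra of complexity at least three is wild if it satisfies the finite generation condition (Fg) of Section \ref{s2}. This criterion requires knowledge of the cohomology, and it is silent in complexity two.

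The aim of this paper is to find obstructions to tameness of a different kind. We work over an algebraically closed field $\k$ of characteristic $0$. Call a Hopf algebra \emph{non-periodic} if it is not semisimple and $\Omega^n\k\not\cong\k$ for all $n>0$. Our first result puts no hypothesis on $H$ besides tameness. It is proved as Theorem \ref{thm:sub}.

\begin{theorem}\label{A}
Let $H$ be a tame finite-dimensional Hopf algebra, and let $K$ be a Hopf subalgebra that is tame, non-periodic and satisfies \textup{(Fg)}. Then every $H$-module $M$ is a direct summand of $H\otimes_KM$.
\end{theorem}

Thus a Hopf algebra containing $u_q(\mathfrak{sl}_2)$ is wild unless all its modules are relatively $u_q(\mathfrak{sl}_2)$-projective. The theorem is false in characteristic $2$ (Example \ref{ex1}).

The second obstruction is arithmetic. Adjoining a group-like element makes any $H$ pivotal without changing its representation type. For pivotal $H$, let $\nu_p(H)$ be the $p$-th regular indicator, defined in Section \ref{s5}. The following is Theorem \ref{thm:ind}.

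\begin{theorem}\label{B}
Let $H$ be tame and non-periodic, satisfy \textup{(Fg)}, and have a pivot of order $n$. For all sufficiently large primes $p\equiv1\pmod n$, we have $\nu_p(H)/p^2\equiv1$ modulo every prime above $p$.
\end{theorem}

Indicators do survive the passage to the associated graded Hopf algebra. This gives a test that can be read off from the diagram, for an arbitrary semisimple coradical; see Theorem \ref{thm:chev}.

\begin{theorem}\label{C}
Let $H$ have the dual Chevalley property, with $\gr H=R\#H_0$. Assume that $H$ is non-periodic and satisfies \textup{(Fg)}. If $\sum_n\Tr(S^2|R_n)\,t^n$ vanishes to order at least three at $t=1$, then $H$ is of wild representation type. This is the case whenever $R_1$ is a sum of at least three simple Yetter--Drinfeld modules.
\end{theorem}

The last sentence is a counterpart, for modules, of the bound in \cite{YL} of two arrows at the trivial comodule. For pointed Hopf algebras, Theorem \ref{A} gives a result with no cohomological hypothesis. It combines Theorem \ref{thm:pointed} and Corollary \ref{cor:real}.

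\begin{theorem}\label{D}
Let $H$ be a finite-dimensional pointed Hopf algebra with group $G$ and infinitesimal braiding $V$, where $\dim V\geq3$.
\begin{itemize}
\item[(1)] If there are linearly independent $x\in V_g$, $y\in V_h$ with $gh=hg$, $g\cdot x=-x$ and $h\cdot y=-y$, then $H$ is wild.
\item[(2)] Suppose that every element of the support of $V$ is conjugate in $G$ to its inverse. If $H$ is not wild, then $\dim V=3$ and the support is the rack of transpositions of $\mathbb S_3$.
\end{itemize}
\end{theorem}

These conditions are necessary for tameness but not sufficient, and we do not obtain a classification of all tame Hopf algebras. In particular, we do not decide the remaining case of Theorem \ref{D}(2), and Theorems \ref{B} and \ref{C} do not cover periodic Hopf algebras.

All four theorems rest on Theorem \ref{thm:ss}, which holds for tame self-injective algebras in any characteristic. It says that an Ext algebra of growth two becomes semisimple after localization, so that its even part is at least as large as its odd part. Its proof compares a pencil of modules with Crawley-Boevey's families of tubes \cite{CB88,CB91}. Such pencils already appear in \cite{Far,FW}, and generic points were related to generic modules for finite groups in \cite{BK}. The homogeneity of almost all modules, which is what the earlier arguments use, was recently shown to characterize tameness \cite{CCWX}. We use the finer structure of the tubes. Our computation with Koszul complexes is modelled on the Adams operations of Gillet and Soul\'e \cite{GS}, and the reduction of indicators modulo $p$ is in the spirit of \cite{KSZ}.

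The paper is arranged as follows. Section \ref{s2} collects the results we quote. Section \ref{s3} proves the semisimplicity theorem. Sections \ref{s4} and \ref{s5} treat Hopf subalgebras and indicators. Section \ref{s6} contains the applications to Hopf algebras with the dual Chevalley property, and Section \ref{s7} gives examples.

\section{Preliminaries}\label{s2}

Algebras and modules are finite-dimensional unless they are evidently not. Representation type always refers to modules. ``Almost all'' means all but finitely many. We fix an embedding of the algebraic numbers of $\k$ into $\mathbb C$, and write $\Gr(H)$ for the Grothendieck ring of a Hopf algebra $H$.

\subsection{Quantum dimension}
A \emph{pivot} of $H$ is a group-like element $\gamma$ with $S^2(h)=\gamma h\gamma^{-1}$ for all $h$. If $H$ has a pivot, put $\qdim X=\Tr(\gamma|X)$. This is a ring homomorphism on $\Gr(H)$, and $\qdim X^*=\overline{\qdim X}$.

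The composite $\k\to X\otimes X^*\to\k$ of the coevaluation and $x\otimes f\mapsto f(\gamma x)$ is $\qdim X$. Hence
\begin{equation}\label{split}
\qdim X\neq0\quad\Longrightarrow\quad \k\text{ is a direct summand of }X\otimes X^*.
\end{equation}
In particular, projective modules have quantum dimension $0$ when $H$ is not semisimple.

For any $H$, the automorphism $S^2$ generates a finite cyclic group $C$, and $H^\flat=H\rtimes C$ is a pivotal Hopf algebra. It has the same representation type as $H$ \cite[Theorem 4.5]{Liu}. A Hopf subalgebra $K$ gives a Hopf subalgebra $K\rtimes C$ containing the pivot.

\subsection{Cohomology}
We say that $H$ satisfies (Fg) if $\Ext^*_H(\k,\k)$ is a finitely generated algebra and every $\Ext^*_H(X,Y)$ is a finitely generated module over it. A class $a$ acts through $a\otimes\mathrm{id}_X$. Since $\Ext^*_{H^\flat}=(\Ext^*_H)^C$, both (Fg) and non-periodicity pass from $H$ to $H^\flat$. A non-periodic Hopf algebra is of infinite representation type.

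Under (Fg), the Krull dimension of $\Ext^*_H(\k,\k)$ is at least two if $H$ is non-periodic, and at most two if $H$ is tame \cite{FW}. If both hold, $\Ext_H^*(\k,\k)$ is finite over a polynomial subring
$$A=\k[\xi,\eta],\qquad \deg\xi=\deg\eta=d,$$
for some even $d>0$.

Let $F$ be obtained from such a graded ring $A$ by inverting all nonzero homogeneous elements. A finitely generated graded $A$-module $N$ has rank
$$\rk N=\lim_{s\to1}(1-s^d)^2\sum_j\dim N^j\,s^j,$$
which depends only on its Hilbert series. Its \emph{signed rank} is $\sr N=\rk N^{\rm even}-\rk N^{\rm odd}$. We use the same notation for $N_F=N\otimes_AF$.

\subsection{Homogeneous tubes}
We use Crawley-Boevey's theorem in the following form.

\begin{theorem}[{\cite{CB88}, \cite[Section 5]{CB91}}]\label{CB}
Let $\Lambda$ be an algebra that is not wild, and let $n\geq1$. There are finitely many rings $\Gamma=\k[x,f^{-1}]$ and $\Lambda$-$\Gamma$-bimodules $B$, free of finite rank over $\Gamma$, with the following properties. Put $M_{a,m}=B/B(x-a)^m$ for $f(a)\ne0$.
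\begin{itemize}
\item[(1)] For each $B$, the modules $M_{a,m}$ with $m\ge1$ are indecomposable and pairwise non-isomorphic, and there are almost split sequences
$$0\to M_{a,m}\to M_{a,m-1}\oplus M_{a,m+1}\to M_{a,m}\to0.$$
\item[(2)] Almost all indecomposable modules of dimension at most $n$ are of the form $M_{a,m}$ for one of these bimodules.
\end{itemize}
\end{theorem}

Write $M_a=M_{a,1}$. Let $\mathcal O$ be the local ring of $\Gamma$ at $a$, and $\m$ its maximal ideal.

\begin{lemma}\label{tors}
Let $N$ be an indecomposable $\Lambda$-module. The torsion submodule of $\Ext^1_\Lambda(N,B)\otimes_\Gamma\mathcal O$ is $\mathcal O/\m^m$ if $N\cong M_{a,m}$, and is zero if $N$ is not of this form.
\end{lemma}
\begin{proof}
Write the torsion submodule as $\bigoplus_i\mathcal O/\m^{m_i}$. Let $r$ be the rank of the torsion-free $\Gamma$-module $\Hom(N,B)$, and put $h(b)=\dim\Hom(N,M_{a,b})$. The sequence $0\to B\to B\to M_{a,b}\to0$ gives $h(b)=rb+\sum_i\min(b,m_i)$. So $2h(b)-h(b-1)-h(b+1)$ is the number of indices $i$ with $m_i=b$. By the almost split sequence, this number is $1$ if $N\cong M_{a,b}$ and $0$ otherwise.
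\end{proof}

\section{Ext algebras over tame self-injective algebras}\label{s3}

In this section $\Lambda$ is self-injective and not wild, and the characteristic is arbitrary. We work in the stable category, with suspension $\Sigma=\Omega^{-1}$ and Tate cohomology $\tExt^*$.

Fix a module $X$ and put $E=\Ext^*(X,X)$. Suppose we are given a homomorphism of graded algebras $A=\k[\xi,\eta]\to E$ such that
\begin{equation}\label{fin}
\Ext^*(X,Z)\text{ and }\Ext^*(Z,X)\text{ are finitely generated over $A$ for all }Z.
\end{equation}
The image of $A$ need not be central. Put
$$e(X,Z)=\sr\Ext^*(X,Z).$$

A graded $A$-sub-bimodule of $E$ has the same rank on both sides, since the rank depends only on the Hilbert series. Hence the left and right $A$-torsion submodules of $E$ coincide, and they form an ideal $\mathfrak t$. Left multiplication by a nonzero homogeneous element of $A$ is then injective, hence bijective, on $E_F=E\otimes_AF$. So these elements form an Ore set, $E_F$ is a graded Artinian ring, and each $\Ext^*(X,Z)_F$ is a graded right $E_F$-module.

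For a nonzero homogeneous $s\in A$, let $X_s$ be the cone of $s\colon\Sigma^{-\deg s}X\to X$. For $\lambda\in\k$, put $u_\lambda=\xi-\lambda\eta$ and $X_\lambda=X_{u_\lambda}$, with the canonical map $\iota_\lambda\colon X\to X_\lambda$. We choose $X_\lambda$ without projective summands. Its dimension is at most $\dim X+\dim\Sigma^{1-d}X$.

\begin{lemma}\label{pencil}
\begin{itemize}
\item[(1)] $\Sigma^dX_\lambda\cong X_\lambda$ for every $\lambda$.
\item[(2)] For each nonzero homogeneous $s\in A$, we have $\tExt^*(X_s,X_\lambda)=0$ for almost all $\lambda$.
\item[(3)] An indecomposable module is a summand of $X_\lambda$ for only finitely many $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $\eta$ commutes with $u_\lambda$, it induces a map $\Sigma^{-d}X_\lambda\to X_\lambda$. The kernel and cokernel of $u_\lambda$ on $\Ext^*(X,Z)$ are finitely generated over $\k[\eta]$, so $\eta$ is bijective on them in high degrees. Hence the cone of the induced map has only finitely many nonzero Ext groups with each simple module. It is therefore projective.

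(2) The groups $\Ext^j(X_s,X)$ have bounded dimension, since the kernel and cokernel of $s$ on $E$ do. They form a finitely generated left $A$-module, whose support is thus a finite union of lines. For almost all $\lambda$, the element $u_\lambda$ acts bijectively on it in high degrees. Then $\Ext^j(X_s,X_\lambda)=0$ for large $j$, and (1) gives the assertion.

(3) A common summand of $X_\mu$ and $X_\lambda$ makes $\tExt^0(X_\mu,X_\lambda)$ nonzero. Now use (2).
\end{proof}

Apply Theorem \ref{CB} with $n$ bounding the dimensions of the $X_\lambda$. By Lemma \ref{pencil}(3), for almost all $\lambda$ every indecomposable summand of $X_\lambda$ is of the form $M_{a,m}$.

Say that a point $a$ of a bimodule $B$ \emph{occurs} if some $M_{a,m}$ is a summand of some $X_\lambda$. Each $\lambda$ involves finitely many points, and each point is involved with finitely many $\lambda$. We may therefore ignore the bimodules with only finitely many occurring points, and pass freely between ``almost all $\lambda$'' and ``almost all occurring points''.

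Fix one of the remaining bimodules $B$. Computing with a complete resolution of a module $Y$, we obtain finitely generated $\Gamma$-modules $\tExt^j(Y,B)$. Let $W^j(Y)$ denote their localizations at $a$. There are exact sequences
\begin{equation}\label{uc}
0\to W^j(Y)/\m^m\to\tExt^j(Y,M_{a,m})\to W^{j+1}(Y)[\m^m]\to0,
\end{equation}
where $[\m^m]$ denotes the submodule killed by $\m^m$.

Let $s\in A$ be nonzero and homogeneous. By Lemma \ref{pencil}(2), \eqref{uc} and Nakayama's lemma, $W^*(X_s)=0$ at almost all occurring points. This has two consequences:
\begin{itemize}
\item[(a)] each $\tExt^j(X_s,B)$ is a torsion $\Gamma$-module;
\item[(b)] $s$ acts bijectively on $W^*(X)$ at almost all occurring points.
\end{itemize}

Choose a nonzero homogeneous $s_0\in A$ that is divisible by $\eta$ and satisfies $s_0\mathfrak t=0$. Call an occurring point $a$ \emph{good} if $s_0$ is bijective on $W^*(X)$ and every $W^j(X)$ is free. Almost all occurring points are good, because once $\eta$ is bijective, freeness need only be checked for $0\le j<d$. At a good point,
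\begin{equation}\label{fibre}
\tExt^*(X,M_{a,m})=W^*(X)/\m^m.
\end{equation}

\begin{lemma}\label{simple}
Let $a$ be good, and put $V=\tExt^*(X,M_a)$. Every nonzero graded right $E$-submodule $U$ of $V$ contains $V^j$ for all large $j$.
\end{lemma}
\begin{proof}
The element $\eta$ is bijective on $V$. So $\eta\colon U^j\to U^{j+d}$ is bijective for large $j$, and $\xi\eta^{-1}$ has an eigenvector. That is, there are $0\neq\varphi\in U^j$ and $\mu\in\k$ with $\varphi u_\mu=0$.

Since $s_0$ is bijective on $V$, the element $u_\mu$ does not divide $s_0$. An element of $E$ killed on the left by $u_\mu$ lies in $\mathfrak t$, so it is killed by the coprime elements $u_\mu$ and $s_0$. Such elements form a finite-dimensional space. Hence $\tExt^*(X,X_\mu)=\iota_\mu E$ in high degrees.

Write $\varphi=\psi\iota_\mu$, and regard $\psi$ as an element of $\tExt^0(N,M_a)$, where $N=\Sigma^{-j}X_\mu$. Call a map from a summand $N'$ of $N$ to $M_a$ \emph{liftable} if it comes from $W^0(N')$ in \eqref{uc}. By (a), $W^0(N')$ is torsion, while $W^*(X)$ is free. So a liftable map annihilates $\tExt^*(X,N')$.

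As $\varphi\ne0$, the restriction of $\psi$ to some indecomposable summand $N'$ is not liftable. Thus $W^1(N')[\m]\neq0$. By Lemma \ref{tors}, $N'\cong M_{a,m}$ for some $m$, and the liftable maps $N'\to M_a$ have codimension one.

By \eqref{fibre}, the projection $\pi\colon M_{a,m}\to M_a$ maps $\tExt^*(X,N')$ onto $V$. In particular, $\pi$ is not liftable. So $\psi|_{N'}$ is a nonzero multiple of $\pi$ plus a liftable map, and $\psi$ maps $\tExt^*(X,N)$ onto $V$. In high degrees this says that $\varphi E=V$.
\end{proof}

\begin{theorem}\label{thm:ss}
Let $\Lambda$ be self-injective and not wild, and assume \eqref{fin}. Then $E_F$ is graded semisimple. Moreover $e(X,X)\geq0$, and if $e(X,X)=0$, then $e(X,Z)=0$ for every module $Z$.
\end{theorem}
\begin{proof}
Let $I$ be a graded ideal of $E$ with $I^n\subseteq\mathfrak t$. We show that $I\subseteq\mathfrak t$.

Let $a$ be good and $V=\tExt^*(X,M_a)$. By Lemma \ref{pencil}(1), a positive power of $\Sigma$ fixes some $M_{a,m}$. It preserves almost split sequences, so it fixes $M_a$. Hence the $E$-module $V$ has an automorphism of positive degree.

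Suppose that $VI\ne0$. Then $V^{\geq j}I\neq0$ for every $j$. By Lemma \ref{simple}, each $V^{\ge j}I$ contains $V$ in high degrees, and by induction $VI^n\ne0$. But $V\mathfrak t=Vs_0\mathfrak t=0$. Therefore $VI=0$.

Let $r\in I$ be homogeneous of degree greater than $d$. The $\Gamma$-linear map
$$r\colon\tExt^0(X,B)\to\tExt^{\deg r}(X,B)$$
vanishes on the fibres at infinitely many points, so its image is torsion. It therefore vanishes after localization at every good point. By \eqref{fibre}, $r$ annihilates $\tExt^0(X,M_{a,m})$ for all good $a$ and all $m$.

Hence $\iota_\lambda r=0$, that is, $r\in u_\lambda E$, for almost all $\lambda$. The left $A$-module $E/\mathfrak t$ embeds in a free module, so $r\in\mathfrak t$. Multiplying by $\eta^2$ treats the elements of smaller degree. Thus $E_F$ has no nonzero nilpotent graded ideal, and it is graded semisimple.

Let $E'$ be a simple factor of $E_F$, and let $U$ be its graded simple right module, unique up to shift. Then $E'=\End_\Delta(U)$ for a graded division ring $\Delta$. If $\Delta$ has a nonzero odd element, then $\sr U=\sr E'=0$.

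Otherwise the even and odd parts $U^+$ and $U^-$ are $\Delta$-spaces, say of dimensions $m$ and $n$, and $\sr E'=(m-n)\sr U$. We claim that
\begin{equation}\label{bal}
n\rk U^+=m\rk U^-.
\end{equation}
We may assume $m>0$. Let $\varepsilon_\pm\in E'$ be the projections onto $U^\pm$. They commute with $F$. The $F$-bimodules $\varepsilon_+E'\varepsilon_+$ and $\varepsilon_+E'\varepsilon_-$ have right ranks $m\rk U^+$ and $m\rk U^-$. Their left ranks are $m\ell$ and $n\ell$, where $\ell$ is the left rank of $\varepsilon_+E'\varepsilon$ for a primitive homogeneous idempotent $\varepsilon$. Left and right ranks agree, as one sees by intersecting with $E/\mathfrak t$. This proves \eqref{bal}.

It follows that $\sr U=(m-n)w$ and $\sr E'=(m-n)^2w$, with $w=\rk U/(m+n)>0$. So $e(X,X)\geq0$. If equality holds, every graded simple $E_F$-module has signed rank zero, and hence so does $\Ext^*(X,Z)_F$.
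\end{proof}

\section{Hopf subalgebras of tame Hopf algebras}\label{s4}

Let $H$ be pivotal, tame and non-periodic, and assume (Fg). Fix $A\subseteq\Ext^*_H(\k,\k)$ as in Section \ref{s2}. It acts centrally, and \eqref{fin} holds for every module. The form $e$ is biadditive on $\Gr(H)$, vanishes on projectives in either variable, and satisfies
$$e(X\otimes Z,Y)=e(X,Y\otimes Z^*).$$
Let $\mathbb K=\mathbb Q(\zeta_n)$, where $n$ is the order of the pivot, and extend $X\mapsto X^*$ linearly to $\Gr(H)\otimes\mathbb K$.

\begin{proposition}\label{rep}
There is $x\in\Gr(H)\otimes\mathbb K$ such that $e(x,Y)=\qdim Y$ for all $Y$. It satisfies $\qdim x^*\neq0$.
\end{proposition}
\begin{proof}
Since $[\Omega Y]=-[Y]$ modulo projectives, every element of $\Gr(H)$ is the class of a module modulo projectives. By Theorem \ref{thm:ss}, $e(y,y)\geq0$ for $y\in\Gr(H)$, and equality implies $e(y,-)=0$.

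We show that $e(Y,Y)=0$ also implies $\qdim Y=0$. Put $E=\Ext^*(Y,Y)$ and $Y'=\bigoplus_{j=0}^{d/2-1}\Sigma^{2j}Y$. As $\eta$ is central, every graded simple $E_F$-module is isomorphic to its shift by $d$. By the proof of Theorem \ref{thm:ss}, each simple factor of $E_F$ either has an odd element in $\Delta$ or has $m=n$. In both cases the graded $E_F$-modules $\Ext^*(Y,Y')_F$ and $\Ext^*(Y,\Sigma Y')_F$ are isomorphic.

These modules are sums of shifts of $E_F$. After clearing denominators, the isomorphism therefore comes from a map $Y'\to\Sigma^jY'$ with $j$ odd. Let $C$ be its cone. Then $\Ext^*(Y,C)$ is $A$-torsion. Hence so is $\Ext^*(C,C)$, and some nonzero $s\in A$ kills $\mathrm{id}_C$. Since $s$ does not kill $\mathrm{id}_\k$, \eqref{split} gives $\qdim C=0$. But $\qdim C=-d\qdim Y$.

In particular $\qdim$ vanishes on the right kernel of $e$, which gives the existence of $x$.

Write $x=x_1+ix_2$ with $x_1,x_2$ real. The real part of $\qdim\bar x=e(x,\bar x)$ is $e(x_1,x_1)+e(x_2,x_2)$. Suppose it is zero. Then $x_1$ and $x_2$ lie in the null space of a positive semidefinite rational quadratic form. This space is spanned by rational null vectors, so $e(x,-)=0$. That contradicts $e(x,\k)=1$. Thus $\qdim x^*=\overline{\qdim\bar x}\neq0$.
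\end{proof}

\begin{theorem}\label{thm:sub}
Let $H$ be a Hopf algebra that is not wild. Let $K$ be a Hopf subalgebra that is tame, non-periodic and satisfies \textup{(Fg)}.
\begin{itemize}
\item[(1)] If $K$ contains a pivot of $H$, then $\qdim(H\otimes_KY)\ne0$ for some $K$-module $Y$.
\item[(2)] In any case, every $H$-module $M$ is a direct summand of $H\otimes_KM$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Write $\Ind=H\otimes_K-$, and choose $A\subseteq\Ext_K^*(\k,\k)$. For a $K$-module $Y$, induction gives a homomorphism $A\to\Ext^*_H(\Ind Y,\Ind Y)$. Now $H$ is a Frobenius extension of $K$, twisted by an automorphism of $K$ \cite{FMS}. So there are isomorphisms, natural in $Y$,
$$\Ext_H^*(\Ind Y,Z)\cong\Ext^*_K(Y,Z),\qquad\Ext^*_H(Z,\Ind Y)\cong\Ext^*_K(Z',Y),$$
where $Z'$ is a twist of the restriction of $Z$. Hence \eqref{fin} holds for $\Ind Y$, and $e(\Ind Y,Z)=e_K(Y,Z)$.

Consider the rational vector space
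$$\mathcal N=\{y\in\Gr(K)\otimes\mathbb Q\mid e_K(y,\Ind Y')=0\text{ for all $K$-modules }Y'\}.$$
A positive multiple of any $y\in\mathcal N$ is the class of a module $Y$ modulo projectives, and $e(\Ind Y,\Ind Y)=0$. Theorem \ref{thm:ss}, applied over $H$, gives $e(\Ind Y,\k)=0$. Thus $e_K(-,\k)$ vanishes on $\mathcal N$.

Let $x$ be the element given by Proposition \ref{rep} for $K$. If all induced modules had quantum dimension zero, then $x$ would lie in $\mathcal N\otimes\mathbb K$. This is impossible, because $e_K(x,\k)=1$.

(2) Replace $H$ and $K$ by $H\rtimes C$ and $K\rtimes C$. The conclusion for this pair restricts to the conclusion for the original pair. By (1) and \eqref{split}, $\k$ is a summand of
$$\Ind Y\otimes(\Ind Y)^*\cong\Ind\bigl(Y\otimes(\Ind Y)^*\bigr).$$
Every map from an induced module to $\k$ factors through the counit $\Ind\k\to\k$, so the counit splits. Now tensor it with $M$.
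\end{proof}

The last paragraph of the proof used no tameness. For any $K\subseteq H$ containing a pivot of $H$, it shows that
\begin{equation}\label{relproj}
\qdim(H\otimes_KY)\neq0\text{ for some }Y\quad\Longrightarrow\quad H\otimes_K\k\to\k\text{ splits}.
\end{equation}

\section{Indicators of tame Hopf algebras}\label{s5}

Let $H$ have pivot $\gamma$, and let $p$ be an odd prime. The formula $(\sigma f)(y\otimes z)=f(z\otimes\gamma y)$ defines a natural isomorphism
$$\sigma\colon\Hom_H(Z\otimes Y,\k)\to\Hom_H(Y\otimes Z,\k).$$
It extends to complexes, with the usual signs, and to Ext groups. In particular we obtain an operator $\sigma$ on $\Ext^*(X^{\otimes p},\k)$ with $\sigma^p=1$.

For a projective module $P$, put $\nu_p(P)=\Tr(\sigma|\Hom(P^{\otimes p},\k))$. In the tensor power of a direct sum, only the constant words contribute to this trace. So $\nu_p$ is additive, and for a bounded complex $C$ of projectives we have
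\begin{equation}\label{lef}
\nu_p([C])=\sum_j(-1)^j\Tr\bigl(\sigma\,|\,H^j\Hom(C^{\otimes p},\k)\bigr).
\end{equation}

The split Grothendieck group of projective modules is dual to $\Gr(H)$ under the pairing $\langle P,Y\rangle=\dim\Hom(P,Y)$. Let $P_Y$ denote the projective cover of a simple module $Y$. The class $\delta=\sum_Y\qdim(Y)[P_Y]$ represents $\qdim$, and we define the \emph{regular indicator} by
$$\nu_p(H)=\nu_p(\delta).$$
This is a pivotal form of the indicator of the regular representation studied in \cite{KMN,Shi}. We use only the definition just given.

For the rest of this section, $H$ is as in Proposition \ref{rep}. Let $P$ be a projective resolution of $\k$. Let $L_\xi$ and $L_\eta$ be the cones of chain maps $P[-d]\to P$ representing $\xi$ and $\eta$, and put $L=L_\xi\otimes L_\eta$. For a module $X$, put
$$T_X(s)=\sum_j(-1)^j\Tr\bigl(\sigma|\Ext^j(X^{\otimes p},\k)\bigr)s^j.$$
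The $p$-fold tensor power of $A$ acts on $\Ext^*(X^{\otimes p},\k)$: the $i$-th copy $\k[\xi_i,\eta_i]$ is inserted in front of the $i$-th factor $X$. The operator $\sigma$ permutes these copies cyclically.

\begin{lemma}\label{kos}
The complex $L\otimes X$ is homotopy equivalent to a bounded complex of projectives. Its class $c(X)$ satisfies $\langle c(X),Y\rangle=e(X,Y)$ and
$$\nu_p(c(X))=\lim_{s\to1}(1-s^{pd})^2\,T_X(s).$$
\end{lemma}
\begin{proof}
Each cone has a two-step filtration with factors $P$ and $P[1-d]$. The resulting spectral sequence for $\Hom(L\otimes X,Y)$ starts with the Koszul complex of $\xi,\eta$ on $\Ext^*(X,Y)$. The cohomology of this Koszul complex is finite-dimensional, with Euler characteristic $e(X,Y)$. Taking $Y$ simple proves the first assertion, and the formula for the pairing follows.

In the same way, $\Hom((L\otimes X)^{\otimes p},\k)$ has a finite $\sigma$-stable filtration. Its spectral sequence starts with the Koszul complex of the $2p$ elements $\xi_i,\eta_i$ on $\Ext^*(X^{\otimes p},\k)$, whose cohomology is again finite-dimensional.

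Give the exterior generators weight $-d$, so that the Koszul differential is homogeneous. The operator $\sigma$ permutes these generators in two $p$-cycles. Its graded Lefschetz series on the Koszul complex is therefore $(1-s^{-pd})^2T_X(s)$. This is a Laurent polynomial, and its value at $s=1$ is the Lefschetz number on the Koszul cohomology, hence on the abutment. Now apply \eqref{lef}.
\end{proof}

\begin{lemma}\label{cong}
There is an integer $D\geq1$, independent of $p$ and $X$, such that $p^{-2}\nu_p(c(X))$ lies in $\mathbb Z[\zeta_p,1/D]$ and
$$p^{-2}\nu_p(c(X))\equiv e(X^{\otimes p},\k)\pmod{1-\zeta_p}.$$
\end{lemma}
\begin{proof}
Let $Y_0$ be the sum of the simple modules. Let $J$ be the kernel of
$$A\otimes A\to\Ext^*(Y_0,Y_0),\qquad a\otimes b\mapsto a\otimes\mathrm{id}\otimes b.$$
By (Fg), $(A\otimes A)/J$ is finite over the first factor. So the fibres of the first projection from the zero set of $J$ to $\k^2$ have at most $n_0$ points, for some $n_0$. By induction on the Loewy length, a power of $J$ kills $\mathrm{id}_Y$ for every module $Y$.

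Put $N=\Ext^*(X^{\otimes p},\k)$, and let $Z\subseteq(\k^2)^p$ be its support. It is a cone of dimension at most two. Taking $Y=X^{\otimes(j-1)}$, we see that $(z_1,z_j)$ is a zero of $J$ for every $(z_1,\dots,z_p)\in Z$ and every $j$. Hence there are at most $n_0$ distinct values among $z_1,\dots,z_p$.

The $\sigma$-invariant polynomials $\sum_i\xi_i^a\eta_i^b$, with $1\le a+b\le n_0$, have no common zero on $Z\setminus\{0\}$. To see this, choose a linear form $\ell$ that separates the distinct nonzero $z_i$ and vanishes on none of them. The sums $\sum_i\ell(z_i)^m$ for $1\le m\le n_0$ cannot all vanish, by the Vandermonde determinant and because the characteristic is zero.

Put $D=n_0!$, and raise these polynomials to powers of common degree $Dd$. Two generic linear combinations $f,f'$ of the powers have no common zero on $Z\setminus\{0\}$. So $N$ is finitely generated over $\k[f,f']$, whose action commutes with $\sigma$.

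Let $e_i\in\mathbb Z$ be the signed rank over $\k[f,f']$ of the $\zeta_p^i$-eigenspace of $\sigma$. By Lemma \ref{kos} and the description of ranks by Hilbert series,
$$\nu_p(c(X))=\frac{p^2}{D^2}\sum_ie_i\zeta_p^i,\qquad e(X^{\otimes p},\k)=\frac1{D^2}\sum_ie_i.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:ind}
Let $H$ be tame and non-periodic, satisfy \textup{(Fg)}, and have a pivot of order $n$. For all sufficiently large primes $p\equiv1\pmod n$ and all primes $\mathfrak p$ of $\mathbb K(\zeta_p)$ above $p$, the number $\nu_p(H)/p^2$ is $\mathfrak p$-integral and congruent to $1$ modulo $\mathfrak p$.
\end{theorem}
\begin{proof}
Write the element of Proposition \ref{rep} as $x=\sum_Yx_Y[Y]$, with $Y$ running over the simple modules. By Lemma \ref{kos}, $\delta=\sum_Yx_Yc(Y)$.

Take $p$ so large that $p\nmid D$, the $x_Y$ are $\mathfrak p$-integral, and $\qdim x^*$ is a $\mathfrak p$-unit. Since $p$ splits completely in $\mathbb K$, we have $x_Y^p\equiv x_Y$ and $(\qdim x^*)^{p-1}\equiv1$ modulo $\mathfrak p$.

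The isomorphism $\sigma$ shows that $e(Y_1\otimes\dots\otimes Y_p,\k)$ is invariant under cyclic permutation of the factors. So the non-constant words in the expansion of $e(x^p,\k)$ contribute $0$ modulo $\mathfrak p$. By Lemma \ref{cong},
$$\frac{\nu_p(H)}{p^2}\equiv\sum_Yx_Y^p\,e(Y^{\otimes p},\k)\equiv e(x^p,\k)=e\bigl(x,(x^*)^{p-1}\bigr)=(\qdim x^*)^{p-1}\equiv1.\qedhere$$
\end{proof}

\section{Hopf algebras with the dual Chevalley property}\label{s6}

\subsection{An arbitrary semisimple coradical}
Suppose that the coradical $H_0$ of $H$ is a Hopf subalgebra. It is semisimple, and so is its category of Yetter--Drinfeld modules. Write $\gr H=R\#H_0$ and
$$r(t)=\sum_n\Tr(S^2|R_n)\,t^n,$$
and let $\kappa$ be the order of vanishing of $r$ at $t=1$. Passing to $H^\flat$ changes neither $R$ nor $r$. If $H$ is pivotal, then $\Tr(S^2|R_n)=\qdim R_n$.

\begin{proposition}\label{div}
Suppose that $H$ is pivotal. There is an integer $b\neq0$ such that $b\,\nu_p(H)/p^\kappa$ is an algebraic integer for every odd prime $p$.
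\end{proposition}
\begin{proof}
Let $\delta_0=\sum_Y\qdim(Y)[Y]$, the sum over the simple $H_0$-modules. By Frobenius reciprocity, $\delta=H\otimes_{H_0}\delta_0$.

We first reduce to the graded case; compare \cite{Shi}. Let $\mathcal H$ be the Rees algebra of the coradical filtration, a Hopf algebra over $\k[u]$ with fibres $H$ and $\gr H$. The $\mathcal H$-module $\mathcal P=\mathcal H\otimes_{H_0}Y$ is projective, and so is $\mathcal P^{\otimes p}$. Hence $\Hom_{\mathcal H}(\mathcal P^{\otimes p},\k[u])$ is free over $\k[u]$ and commutes with specialization. The operator $\sigma$ on it has finite order, so its trace is constant. Thus $\nu_p(H)=\nu_p(\gr H)$, and we may assume $H=R\#H_0$.

For a graded projective $P$, let $\nu_p(P;t)$ be the graded trace of $\sigma$, with $t$ recording the internal degree. Shifting $P$ by one multiplies it by $t^p$. For an $H_0$-module $Y$, regarded as an $H$-module in degree zero, put
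$$\Theta_Y(t)=\sum_{j,n}(-1)^j\Tr\bigl(\sigma|\Ext^j_H(Y^{\otimes p},\k)_n\bigr)t^n.$$
If $P_\bullet$ is a minimal graded projective resolution of $Y$, then $\Theta_Y(t)=\sum_j(-1)^j\nu_p(P_j;t)$, by \eqref{lef} in each internal degree.

Put $[R](t)=\sum_n[R_n]t^n$. The class of $P_\bullet$ is induced from $[R](t)^{-1}[Y]\in\Gr(H_0)[[t]]$. Also $[Z]\delta_0=\qdim(Z^*)\delta_0$ for every $H_0$-module $Z$. Writing $\bar r$ for the polynomial with conjugate coefficients, we obtain
\begin{equation}\label{theta}
\nu_p(\delta;t)=\bar r(t^p)\sum_Y\qdim(Y)\,\Theta_Y(t).
\end{equation}

Next we bound the denominator of $\Theta_Y$. Let $B_\bullet=R\otimes R_+^{\otimes\bullet}$ be the bar resolution of $\k$, a complex of $R$-modules in the Yetter--Drinfeld category. The braiding $B_\bullet\otimes Y\to Y\otimes B_\bullet$ is an $H$-linear chain map lifting $\mathrm{id}_Y$. So $\Ext^*_H(Y^{\otimes p},\k)$ is the cohomology of $\Hom_{H_0}(R_+^{\otimes\bullet}\otimes Y^{\otimes p},\k)$, and $\sigma$ is induced by the operators
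$$(\sigma_Uf)(u\otimes y_1\otimes\dots\otimes y_p)=f(u_{(0)}\otimes y_2\otimes\dots\otimes y_p\otimes\gamma u_{(-1)}y_1).$$
These are defined on $\Hom_{H_0}(U\otimes Y^{\otimes p},\k)$ for every Yetter--Drinfeld module $U$, and they are natural in $U$.

Write $[R](t)^{-1}=\sum_Ua_U(t)[U]$ in the Grothendieck ring of Yetter--Drinfeld modules, with $U$ simple. Then $\Theta_Y=\sum_Ua_U(t)\Tr\sigma_U$. If $a_U\neq0$, then $U$ is a summand of the homology of $R_+^{\otimes\bullet}$. In that case $\sigma_U^p=1$, so $\Tr\sigma_U$ is an algebraic integer. By Cramer's rule, the $a_U$ have a common denominator $q(t)\in\mathbb Z[t]$, with numerators in $\mathbb Z[t]$, and $q$ does not depend on $p$.

Now \eqref{theta} reads
$$q(t)\,\nu_p(\delta;t)=\bar r(t^p)\,f_p(t),$$
where $f_p$ is a polynomial with algebraic integer coefficients. Write $q=(1-t)^aq_1$ and $\bar r=(1-t)^\kappa r_1$, with $q_1(1)r_1(1)\neq0$. If $a<\kappa$, then $\nu_p(H)=\nu_p(\delta;1)=0$. Otherwise $f_p=(1-t)^{a-\kappa}f$, where $f$ again has algebraic integer coefficients, and $q_1(1)\nu_p(H)=p^\kappa r_1(1)f(1)$. Take $b=q_1(1)$.
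\end{proof}

\begin{theorem}\label{thm:chev}
Let $H$ have the dual Chevalley property, be non-periodic and satisfy \textup{(Fg)}. If $\kappa\ge3$, then $H$ is wild. Moreover, $\kappa$ is at least the number of simple summands of the Yetter--Drinfeld module $R_1$.
\end{theorem}
\begin{proof}
If $H$ is not wild, then $H^\flat$ is tame. Theorem \ref{thm:ind} and Proposition \ref{div} then force $\kappa\leq2$.

Write $R_1=V_1\oplus\dots\oplus V_m$ with the $V_i$ simple. Let $R^{(i)}$ be the subalgebra generated by $V_1,\dots,V_i$, with $R^{(0)}=\k$ and $R^{(m+1)}=R$. The Hopf subalgebras $R^{(i)}\#H_0$ are stable under $S^2$, so we may adjoin a pivot to all of them.

By the Nichols--Zoeller theorem, $R^{(i)}\cong Q_i\otimes R^{(i-1)}$, compatibly with the grading and the pivot, where $Q_i=R^{(i)}/R^{(i)}R^{(i-1)}_+$. Thus $r(t)$ is the product of the graded quantum dimensions of the $Q_i$.

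Each $Q_i$ is induced from the trivial module of $R^{(i-1)}\#H_0$. For $i\le m$, the map $Q_i\to\k$ does not split, because $Q_i$ is graded and $V_i$ does not annihilate its degree zero part. By \eqref{relproj}, $\qdim Q_i=0$. Hence $\kappa\geq m$.
\end{proof}

\subsection{Pointed Hopf algebras}
Theorem \ref{thm:sub} will be applied to the following subalgebras.

\begin{lemma}\label{plane}
Let $K$ be a finite-dimensional Hopf algebra generated by an abelian group $G'$ and two skew-primitive elements $x,y$ that are linearly independent modulo $\k G'$. Suppose that
$$\Delta x=x\otimes1+g\otimes x,\qquad\Delta y=y\otimes1+h\otimes y,$$
and that $G'$ acts on $x,y$ by conjugation through characters $\chi,\chi'$ with $\chi(g)=\chi'(h)=-1$. Then $K$ is tame, is non-periodic and satisfies \textup{(Fg)}. Its diagram is the Nichols algebra of $V'=\k x\oplus\k y$.
\end{lemma}
\begin{proof}
Filter $K$ by length in $x$ and $y$. A finite-dimensional pre-Nichols algebra of diagonal type is a Nichols algebra \cite{Ang}. So the associated graded algebra is $\mathfrak B(V')\#\k G'$, and the filtration is the coradical filtration. Here
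$$\mathfrak B(V')=\k\langle x,y\rangle/(x^2,\ y^2,\ w^m),\qquad w=xy-\chi'(g)yx,$$
where $m$ is the order of $q=\chi(h)\chi'(g)$.

The algebra $\gr K$ is special biserial, so it is not wild. By Geiss's degeneration theorem \cite{Gei}, neither is $K$. Pointed Hopf algebras with abelian group satisfy (Fg) by \cite{AAPW}; only braidings of Cartan type and super type $A$ are needed here. It remains to show that $K$ is non-periodic.

Factoring out the central subgroup $\ker\chi\cap\ker\chi'$ replaces $K$ by a direct factor that contains the principal block. So we may assume this subgroup is trivial.

Every $(g',1)$-skew-primitive element of $K$ that commutes with $g'$ is a multiple of $1-g'$, since $g$ and $h$ act on $x$ and $y$ by $-1$. In particular $x^2=\lambda(1-g^2)$, with $\lambda=0$ unless $\chi^2=1$, and similarly for $y^2$. If $\chi^2=\chi'^2=1$, then $g^2=1$. So one of the two squares vanishes, say $y^2=0$.

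Let $\widehat K$ be the Hopf algebra defined by the action of $G'$ on $x,y$ and the relations for $x^2$ and $y^2$. It is graded by the degree in $y$. The map $\widehat K\to K$ is injective on elements of length less than $2m$. Its kernel is generated by an element $\rho$ with leading term $w^m$.

By this injectivity, $\rho$ is $((gh)^m,1)$-skew-primitive, and $G'$ acts on it through $(\chi\chi')^m$. Its homogeneous components have the same properties, and those of $y$-degree other than $m$ have length less than $2m$. Since $(\chi\chi')^m((gh)^m)=q^{m^2}=1$, these other components are multiples of $1-(gh)^m$. They vanish unless $(\chi\chi')^m=1$. In that case $\chi((gh)^m)=\chi'((gh)^m)=q^m=1$, so $(gh)^m=1$ and they vanish again. Thus $\rho$ is homogeneous, and $K$ is graded with $\deg x=0$ and $\deg y=1$.

Suppose that $\Omega^n\k\cong\k$. Then $\Ext^n_K(\k,\k)$ is spanned by a homogeneous class that is invertible in the stable category. Its restrictions to the non-semisimple Hopf subalgebras $\k\langle G',x\rangle$ and $\k\langle G',y\rangle$ are nonzero. The first subalgebra lies in degree zero, so the class has internal degree $0$. The second is $\k[y]/(y^2)\#\k G'$, so the class has internal degree $\pm n$. This is a contradiction.
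\end{proof}

\begin{theorem}\label{thm:pointed}
Let $H$ be a finite-dimensional pointed Hopf algebra with group $G$ and infinitesimal braiding $V$, where $\dim V\ge3$. Suppose that there are linearly independent $x\in V_g$, $y\in V_h$ with $gh=hg$, $g\cdot x=-x$ and $h\cdot y=-y$. Then $H$ is wild.
\end{theorem}
\begin{proof}
Replace $H$ by $H^\flat$. Its pivot $\gamma$ commutes with all group-like elements, so $G'=\langle g,h,\gamma\rangle$ is abelian. We may choose $x$ and $y$ to be eigenvectors for $G'$, and lift them to skew-primitive eigenvectors in $H$. Together with $G'$ they generate a Hopf subalgebra $K$ as in Lemma \ref{plane}.

Suppose that $H$ is not wild. By Theorem \ref{thm:sub}(1), $\qdim(H\otimes_KY)\neq0$ for some $K$-module $Y$. Filter $H\otimes_KY$ by the images of $H_n\otimes Y$. The associated graded module is a quotient of $\gr H\otimes_{\gr K}Y$, where $x$ and $y$ now act on $Y$ by zero. The two modules have the same dimension, by the Nichols--Zoeller theorem. So $\gr H\otimes_{\gr K}Y$ has nonzero quantum dimension.

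By \eqref{relproj}, the graded module $Q=\gr H\otimes_{\gr K}\k$ has an invariant element with nonzero counit. Its degree zero component is also invariant. So it is a nonzero multiple of $\sum_tt\otimes1$, where $t$ runs over coset representatives of $G/G'$.

The degree one part of $Q$ is $\k G\otimes_{\k G'}(V/V')$. An element $v\in V\setminus V'$ sends $\sum_tt\otimes1$ to $\sum_tt\otimes t^{-1}\cdot v$. This is nonzero, as its component at the trivial coset shows. That contradicts invariance.
\end{proof}

For the corollary we quote two facts about a Yetter--Drinfeld module $V$ over a finite group $G$ with $\dim\mathfrak B(V)<\infty$.
\begin{itemize}
\item[(i)] If $g$ lies in the support of $V$ and is conjugate to $g^{-1}$, then $g$ acts on $V_g$ by $-1$ \cite{AZ}.
\item[(ii)] Suppose that $V$ is simple, its support generates $G$, and $G$ is solvable and not cyclic. Then the support is one of the following racks \cite{AHV}: the transpositions of $\mathbb S_3$ or $\mathbb S_4$, the $4$-cycles of $\mathbb S_4$, or an affine rack over $\mathbb F_4$, $\mathbb F_5$ or $\mathbb F_7$ whose parameter generates the multiplicative group.
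\end{itemize}

\begin{corollary}\label{cor:real}
Let $H$ be a finite-dimensional pointed Hopf algebra that is not wild. Suppose that every element of the support $X$ of $V$ is conjugate in $G$ to its inverse. Then either $\dim V\le2$, or $\dim V=3$ and $X$ is the rack of transpositions of $\mathbb S_3$.
\end{corollary}
\begin{proof}
Assume $\dim V\geq3$. By (i) and Theorem \ref{thm:pointed}, each $V_g$ with $g\in X$ is one-dimensional, and distinct elements of $X$ do not commute. As $X$ is closed under inversion, it consists of involutions.

The product of two elements of $X$ has odd order, since otherwise the dihedral group they generate would contain two commuting elements of $X$. So $X$ is a single conjugacy class of $G_1=\langle X\rangle$, and $V$ is simple over $G_1$.

By Glauberman's $Z^*$-theorem \cite{Gla}, $G_1$ has a normal subgroup of odd order and index two. By the Feit--Thompson theorem, $G_1$ is solvable. The only rack in (ii) that is involutory and has no commuting pair is the first one.
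\end{proof}

\section{Examples}\label{s7}

\begin{example}\label{ex1}
In characteristic $2$, the group algebras of the Klein four group and of the dihedral group of order $8$ are tame and non-periodic, and they satisfy (Fg). The first is a Hopf subalgebra of the second, of index two, and the trivial module is not relatively projective. So Theorem \ref{thm:sub} needs a hypothesis on the characteristic, although Theorem \ref{thm:ss} does not.
\end{example}

\begin{example}
Let $q$ be a root of unity of odd order $\ell>1$. For $u_q(\mathfrak{sl}_2)$ we have
$$r(t)=\frac{(1-t^\ell)^2}{(1-q^2t)(1-q^{-2}t)},$$
so $\kappa=2$. Since $u_q(\mathfrak{sl}_2)$ is tame, the bound in Theorem \ref{thm:chev} is sharp. Its associated graded Hopf algebra has the same polynomial and is wild. So $\kappa=2$ does not imply tameness.
\end{example}

\begin{example}
Corollary \ref{cor:real} applies to every finite Coxeter group, since all its elements are conjugate to their inverses. For $n\geq4$, every nontrivial conjugacy class of $\mathbb S_n$ has at least three elements, and none is isomorphic as a rack to the transpositions of $\mathbb S_3$. Hence every non-semisimple finite-dimensional pointed Hopf algebra with group $\mathbb S_n$, $n\ge4$, is wild. This includes all liftings of the Nichols algebras of dimensions $576$ and $8294400$, and it requires no knowledge of their simple modules or their cohomology.
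\end{example}

\begin{example}
Put $(n)_t=1+t+\dots+t^{n-1}$. The Nichols algebras of the affine racks of orders $3,4,5,7$ with cocycle $-1$ have Hilbert series
$$(2)_t^2(3)_t,\qquad(2)_t^2(3)_t(6)_t,\qquad(4)_t^4(5)_t,\qquad(6)_t^6(7)_t.$$
Here $S^2$ acts on $R_n$ by $(-1)^n$, so $\kappa=2,3,4,6$ respectively. By Theorem \ref{thm:chev}, a pointed or copointed lifting of any of the last three is wild, provided it is non-periodic and satisfies (Fg). For copointed liftings in the second case, wildness was established by direct computation in \cite{PV}.
\end{example}

\end{document}
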